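\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand\mcD{\mathcal{D}}
\newcommand\mcI{\mathcal{I}}
\newcommand\mcR{\mathcal{R}}
\newcommand\wrt{\,{\rm d}}

\begin{document}

\title[Rubio de Francia's inequality below $L^2$]
{The sharp form of Rubio de Francia's inequality below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Cowling and T.~Tao disproved the conjecture of J.-L.~Rubio de Francia that
the $\ell^{p'}$ Littlewood--Paley operator of any family of disjoint intervals
is bounded on $L^p$ when $1<p<2$. We find all the Lorentz space inequalities
that take its place, and we determine the exact size of the failure, for
intervals and for rectangles in every dimension.
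\end{abstract}

\maketitle

Littlewood--Paley inequalities compare a function with the pieces into which it
is cut by a decomposition of frequency space. In this paper a \emph{family}
$\mcR$ is a countable collection of bounded rectangles in $\R^d$, with sides
parallel to the axes and with disjoint interiors; when $d=1$ we also write
$\mcI$. We set $(S_Rf)^\wedge=\chi_R\hat f$ and
\[
G_qf=\Bigl(\sum_{R\in\mcR}|S_Rf|^q\Bigr)^{1/q}.
\]
J.-L.~Rubio de Francia \cite{RdF} for $d=1$, and J.-L.~Journ\'e \cite{J} for
general $d$, showed that $G_2$ is bounded on $L^p$ when $2\le p<\infty$.

Suppose from now on that $1<p<2$, and write
\[
p'=\frac p{p-1},\qquad \alpha=\frac1p-\frac1{p'}=\frac2p-1=1-\frac2{p'}.
\]
Intervals of equal length show that $G_q$ can be unbounded on $L^p$ when $q<p'$.
On the line, $G_q$ is bounded when $q>p'$, by interpolation with the
Carleson--Hunt theorem \cite{RdF}, and Rubio de Francia conjectured that
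\begin{equation}\label{f: conj}
\norm{G_{p'}f}_p\le C\norm f_p .
\end{equation}
Cowling and Tao \cite{CT} refuted this. They found $2^n-1$ intervals for which
$C$ must be at least a multiple of $n^\alpha$.

Some substitutes for \eqref{f: conj} are known on the line. T.-S.~Quek \cite{Q}
proved that $G_{p'}$ maps $L^p$ into the Lorentz space $L^{p,p'}$ if the
intervals are \emph{well distributed}, meaning that their dilates by some factor
greater than $1$ have bounded overlap, and he noted that the second index cannot
be lowered. Under the same hypothesis S.~Kr\'ol \cite{Kr} obtained weighted weak
type estimates. For arbitrary intervals, the variation norm Carleson theorem of
Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} gives a bound from $L^{p,1}$
to $L^{p,\infty}$.

Our first aim is to settle the matter in the Lorentz scale. We remove Quek's
hypothesis, and also replace $\ell^{p'}$ by smaller sequence spaces. As usual,
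$\norm f_{p,s}$ is the norm of $\lambda|\{|f|>\lambda\}|^{1/p}$ in
$L^s(\wrt\lambda/\lambda)$, the space $\ell^{p',r}$ is defined likewise with
counting measure, and $h^*$ is the decreasing rearrangement of $h$.

\begin{theorem}\label{t: line}
Let $d=1$ and $1\le r,s,t\le\infty$. The inequality
\begin{equation}\label{f: Lorentz}
\Bigl\Vert\,\norm{(S_If)_{I\in\mcI}}_{\ell^{p',r}}\Bigr\Vert_{p,s}
\le C\norm f_{p,t}
\end{equation}
holds, with $C$ independent of $\mcI$ and $f$, if and only if
\[
s\ge p',\qquad t\le\min\{p,r\},\qquad (r,t)\ne(p,p).
\]
In particular, $\norm{G_{p'}f}_{p,p'}\le C\norm f_p$ for every family.
Conversely, for each $h$ in $L^{p,p'}$ there are a family and a function $f$ in
$L^p$ such that $G_{p'}f(x)\ge h^*(|x|)$ almost everywhere.
\end{theorem}

Thus no smaller rearrangement invariant space can replace $L^{p,p'}$. For $f$ in
$L^p$ we may use $\ell^{p',r}$ for every $r>p$, but not the space $\ell^{p',p}$
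of Paley's inequality for Fourier coefficients.

Our second aim is to measure the failure of \eqref{f: conj} in all dimensions.
When $d\ge2$, the analogue of the Carleson--Hunt theorem for rectangles is false
\cite{F}, and we know no earlier proof even of the boundedness asserted in (a)
below. We write $\lesssim$ and $\approx$ for inequalities and equivalences whose
constants depend only on $d$ and on the fixed exponents; in (a) they do not
depend on $q$.

\begin{theorem}\label{t: rect}
Let $d\ge1$ and $\gamma=(d-1)(2-p)$.

\emph{(a)} If $p'<q\le\infty$, then the supremum over all families of the norm
of $G_q$ on $L^p$ is $\approx(1/p'-1/q)^{-d\alpha}$.

\emph{(b)} If $N\ge2$, then the supremum over all families of at most $N$
rectangles of the norm of $G_{p'}$ on $L^p$ is $\approx(\log N)^{d\alpha}$.

\emph{(c)} Let $\Phi(y)=y^p\log^\gamma(e+y)$. If $\int\Phi(|f|)\le|E|<\infty$,
then $\norm{\chi_EG_{p'}f}_{p,p'}\lesssim|E|^{1/p}$. Consequently
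\[
|\{G_{p'}f>\lambda\}|\lesssim\int_{\R^d}\Phi(|f|/\lambda)\qquad\forall\lambda>0.
\]

\emph{(d)} If $0\le\beta<\gamma$, then there are a family and a function $f$
such that $|f|^p\log^\beta(e+|f|)$ is integrable and $G_{p'}f=\infty$ almost
everywhere.
\end{theorem}

So the lower bound of Cowling and Tao has exactly the right order, while in the
plane $G_{p'}f$ can be infinite almost everywhere for $f$ in $L^p$. We do not
try to characterize the individual families that satisfy \eqref{f: conj}.

All the upper bounds come from one weighted inequality. Let $M$ be the strong
maximal operator, which for $d=1$ is that of Hardy and Littlewood. A weight $u$,
positive and finite almost everywhere, is in $A_1$ if $Mu\le[u]\,u$ for some
constant $[u]$.

\begin{theorem}\label{t: weight}
Suppose that $w\ge0$, $u\in A_1$ and $(Mw)^{2-p}\le u$. Then, for every family
and every $f$ in $\bigcup_{1<a<\infty}L^a(\R^d)$ that vanishes where $w$ does,
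\[
\sum_{R\in\mcR}\int|S_Rf|^{p'}u^{1-p'}\le C\int_{\{w>0\}}|f|^{p'}w^{2-p'} .
\]
The constant depends only on $d$, $p$ and an upper bound for $[u]$, and it is
locally bounded as a function of $p$.
\end{theorem}

The proof does not use Carleson's theorem. It starts, as in \cite{RdF}, from a
Whitney decomposition of each rectangle. As in \cite{Q}, we interpolate between
Plancherel's theorem and a bound by a maximal function, but our bound is a
Carleson measure estimate rather than a pointwise one. It rests on a
martingale form of an inequality of K.~Merryfield \cite{Me}, which is due to
G.~Rey \cite{Rey} and is related to earlier work of J.~Brossard \cite{Br}. We
include a proof of the case that we need.

\subsection{Counterexamples to all the stronger inequalities}

Let $\varphi_R$ be the function whose Fourier transform (with $2\pi$ in the
exponent) is $\chi_R$. If $R$ has side lengths $\ell_i$, then
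$\norm{\varphi_R}_\infty=|R|$, $\norm{\varphi_R}_{p,t}\approx|R|^{1/p'}$, and
\begin{equation}\label{f: sinc}
|\varphi_R(x)|\ge(2/\pi)^d|R|\qquad\text{if $|x_i|\le1/(2\ell_i)$ for all $i$.}
\end{equation}

Our first example is that of \cite{CT}, with a free choice of scales. Take a set
$K$ of $m$ vectors $k$ with nonnegative integer entries, and write
$|k|=k_1+\dots+k_d$. Let $f=\varphi_{[0,m]\times[0,1]^{d-1}}$, so that
$\norm f_{p,t}\approx m^{1/p'}$. Label the $m$ unit cubes in the spectrum of $f$
by the elements of $K$, and cut the cube labelled $k$ into $2^{|k|}$ rectangles
with sides $2^{-k_i}$. The boxes $P_k=\prod_i[2^{k_i-2},2^{k_i-1}]$ have disjoint
interiors and measure $4^{-d}2^{|k|}$. By \eqref{f: sinc},
\begin{equation}\label{f: count}
\text{on $P_k$, at least $2^{|k|}$ of the numbers $|S_Rf(x)|$ are
$\gtrsim2^{-|k|}$.}
\end{equation}

Choose $K=\{0,\dots,n-1\}^d$, which gives $(2^n-1)^d$ rectangles. If $q\ge p'$
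and $\epsilon=1/p'-1/q$, then $G_qf\gtrsim2^{-dn\epsilon}2^{-|k|/p}$ on $P_k$,
whence
\[
\norm{G_qf}_p\gtrsim2^{-dn\epsilon}n^{d\alpha}\norm f_p .
\]
Taking $n\approx1/\epsilon$, or $q=p'$ and $n\approx\log N$, we get the lower
bounds in Theorem~\ref{t: rect}(a) and~(b). When $d=1$, \eqref{f: count} also
shows that the left side of \eqref{f: Lorentz} is $\gtrsim n^{1/s}$, so the
condition $s\ge p'$ is necessary.

To prove Theorem~\ref{t: rect}(d), let $\Psi(y)=y^p\log^\beta(e+y)$ and choose
$K=\{k:|k|=n\}$, so that $m\approx n^{d-1}$. The compact set $E=\bigcup P_k$ has
measure $\approx m2^n$, and $G_{p'}f\gtrsim2^{-n/p}$ on $E$. Given a positive
integer $\nu$, there is therefore a multiple $g$ of $f$, with factor
$\approx\nu2^{n/p}$, such that $G_{p'}g\ge\nu$ on $E$. Since $\norm f_\infty=m$,
\[
\int\Psi(|g|)\le C_\nu2^nm^{p-1}n^\beta\le C'_\nu n^{\beta-\gamma}|E|
\le\nu^{-d-2}|E|
\]
if $n$ is large. These properties survive translation, dilation and modulation
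of $g$, with the corresponding changes to $E$ and to the family. Fill
$[-\nu,\nu]^d$, up to a null set, with disjoint translated dilates of $E$. Do
this for every $\nu$, list all the resulting functions as $g_1,g_2,\dots$, and
modulate them so that their spectra are disjoint. Then
$\sum_i\int\Psi(|g_i|)<\infty$.

Let $Z$ be a finite sum $\sum\pm g_i$ with random signs, and let
$\Gamma^2=\sum|g_i|^2$ be the corresponding sum of squares. As $\Psi$ is
increasing and $\Psi(y)/y^2$ is comparable to a decreasing function,
\[
\mathbb E\,\Psi(|Z|)\lesssim\Psi(\Gamma)\,\mathbb E\,(1+|Z|^2/\Gamma^2)
=2\Psi(\Gamma)\lesssim\sum\Psi(|g_i|)
\]
wherever $\Gamma\ne0$. Hence, for almost all signs, a subsequence of the partial
sums of $\sum\pm g_i$ converges in $L^p$ to a function $F$, and
$\int\Psi(|F|)<\infty$ by Fatou's lemma. For the union of all the families,
$G_{p'}F\ge\nu$ almost everywhere on $[-\nu,\nu]^d$, for every $\nu$. This proves
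(d).

For the remaining examples, $d=1$. Take disjoint intervals
$\Omega_1,\dots,\Omega_n$ such that $|\Omega_{j+1}|\ge2|\Omega_j|$, and let
\[
f(x)=\sum_{j=1}^n|\Omega_j|^{-1/p'}\varphi_{\Omega_j}(x-x_j).
\]
The $j$th term has $L^a$ norm $C_a|\Omega_j|^{1/p-1/a}$ for all $a>1$. The
$J$-method of real interpolation \cite[Chapters 3 and 5]{BL} therefore gives
$\norm f_{p,t}\lesssim n^{1/t}$. For lower bounds, note that if
$N_{j+1}\ge2N_j$ and, for each $j$, a sequence has $N_j$ entries of modulus at
least $b_j$, then its $\ell^{p',r}$ norm is
$\gtrsim\Vert(N_j^{1/p'}b_j)_j\Vert_{\ell^r}$.

First let $|\Omega_j|=2^j$, and cut $\Omega_j$ into unit intervals. When
$|x-x_j|\le1/2$, there are $2^j$ numbers $|S_If(x)|$ that are
$\gtrsim2^{-j/p'}$. So the left side of \eqref{f: Lorentz} is $\gtrsim n^{1/r}$
if all $x_j$ are $0$, and is $\gtrsim n^{1/p}$ if $x_j=j$. Thus
$t\le\min\{p,r\}$ is necessary.

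Next let $n=2^L$, $x_j=j$ and $|\Omega_j|=L(2n)^j$. Divide $\Omega_j$ into $L$
equal parts, and cut the $k$th part into intervals of length $2^{-k-1}$. For $x$
in $[1,n]$, let $k_j$ be the least $k\ge1$ such that $|x-j|\le2^k$. By
\eqref{f: sinc} we may take $N_j=(2n)^j2^{k_j+1}$ and
$b_j\approx|\Omega_j|^{-1/p'}2^{-k_j}$, and so
\[
\norm{(S_If(x))_I}_{\ell^{p',p}}^p\gtrsim L^{1-p}\sum_{j=1}^n\frac1{1+|x-j|}
\gtrsim L^{2-p}.
\]
When $r=t=p$, the left side of \eqref{f: Lorentz} is thus
$\gtrsim L^\alpha n^{1/p}$, and the inequality fails.

Finally, take $h$ in $L^{p,p'}$. The sequence $a_k=2^{k/p}h^*(2^{k-2})$ is in
$\ell^{p'}(\Z)$, so we may partition $\Z$ into finite sets $K$ such that
$\sum_K\norm a_{\ell^{p'}(K)}<\infty$. For each $K$, choose $\Lambda$ so large
that $\Lambda2^ka_k^{p'}\ge1$ whenever $k\in K$ and $a_k\ne0$. Place
$\lceil\Lambda2^ka_k^{p'}\rceil$ intervals of length $2^{-k}$ side by side, for
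all $k$ in $K$, to form an interval $\Omega$. Then
$f_K=(\pi/2)\Lambda^{-1/p'}\varphi_\Omega$ satisfies
$\norm{f_K}_p\lesssim\norm a_{\ell^{p'}(K)}$, and by \eqref{f: sinc},
\[
G_{p'}f_K(x)\ge2^{-k/p}a_k\ge h^*(|x|)
\qquad\text{if $k\in K$ and $2^{k-2}\le|x|\le2^{k-1}$.}
\]
We make the intervals $\Omega$ disjoint and put $f=\sum_Kf_K$. This proves the
last assertion of Theorem~\ref{t: line}.

\subsection{A Carleson measure estimate for Haar coefficients}

Given $\ell>0$, $\tau\in\R$ and $n\ge1$, the intervals
$\tau+2^k\ell^{-1}[j,j+1)$, where $j\in\Z$ and $1\le k\le n$, form a
\emph{grid} in $\R$. A grid $\mcD$ in $\R^d$ is a product of $d$ such grids. For
a rectangle $Q$, let $m_Qf$ be the mean of $f$ over $Q$, and let
$\delta_Qf=m_Q(fh_Q)$. Here $h_Q$ is the tensor product of the functions equal to
$1$ on the left half and $-1$ on the right half of each side of $Q$.

\begin{lemma}[cf.\ \cite{Me,Rey}]\label{l: Merry}
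If $Mf\le\mu$ almost everywhere on a set $E$ of finite measure, then
\[
\sum_{Q\in\mcD}|Q|\,|\delta_Qf|^2(m_Q\chi_E)^2\le28^d\mu^2|E|.
\]
\end{lemma}

\begin{proof}
First let $d=1$, and let $f$ and $g$ be locally integrable, with $g$ real. For
$J$ in $\mcD$, put $a_0=m_Jf$, $a_1=\delta_Jf$, $b_0=m_Jg$ and $b_1=\delta_Jg$.
The means over the two halves of $J$ are $a_0\pm a_1$ and $b_0\pm b_1$, and
\begin{align*}
\frac12\sum_\pm|a_0\pm a_1|^2(b_0\pm b_1)^2
&=(|a_0|^2+|a_1|^2)(b_0^2+b_1^2)+4b_0b_1\operatorname{Re}(a_0\bar a_1)\\
&\ge|a_0|^2b_0^2+\tfrac12|a_1|^2b_0^2-7|a_0|^2b_1^2 .
\end{align*}
Let $\mcD^+$ consist of $\mcD$ and the halves of its shortest intervals. Put
$e_J=\delta_J$ if $J\in\mcD$, and $e_J=m_J$ for the added intervals. Multiplying
by $|J|$ and telescoping within each longest interval, we obtain
\[
\sum_{J\in\mcD}|J|\,|\delta_Jf|^2(m_Jg)^2
\le14\sum_{J\in\mcD^+}|J|\,|m_Jf|^2(e_Jg)^2 .
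\]
In $\R^d$ we apply this in each variable in turn, with $g=\chi_E$. The sum in the
lemma is then at most $14^d\sum_Q|Q|\,|m_Qf|^2(e_Q\chi_E)^2$, where $Q$ runs over
the product of the enlarged grids and $e_Q$ is the tensor product of the
functionals $e_J$. If $e_Q\chi_E\ne0$, then $|Q\cap E|>0$, so $|m_Qf|\le\mu$. The
functionals $e_Q$ fall into $2^d$ orthogonal systems, so
$\sum_Q|Q|(e_Q\chi_E)^2\le2^d|E|$ by Bessel's inequality.
\end{proof}

In the rest of this section and in the next, $b=2/(2-p)$, and constants may also
depend on $[u]$.

\begin{lemma}\label{l: Carleson}
If $u\in A_1$, $(Mf)^{2-p}\le u$ and $g\ge0$, then
\[
\sum_{Q\in\mcD}|Q|\,|\delta_Qf|^2(m_Qu)^{-b}\inf_Qg\lesssim\int g .
\]
\end{lemma}

\begin{proof}
By integrating over the level sets of $g$, we reduce to showing that
\[
\sum_{Q\subseteq\Omega}|Q|\,|\delta_Qf|^2(m_Qu)^{-b}\lesssim|\Omega|
\]
for all sets $\Omega$ of finite measure. Let
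$E_j=\{x\in\Omega:2^j/[u]\le u(x)\le2^{j+2}\}$. If $Q\subseteq\Omega$ and
$2^j\le m_Qu<2^{j+1}$, then $m_Q\chi_{E_j}\ge1/2$, by the $A_1$ condition and
Chebyshev's inequality. Further, $(Mf)^2\le2^{(j+2)b}$ on $E_j$. By
Lemma~\ref{l: Merry}, these rectangles contribute $\lesssim|E_j|$. The sets $E_j$
have bounded overlap, and the lemma follows.
\end{proof}

\subsection{The reason why the weighted inequality holds}

We now prove Theorem~\ref{t: weight}, writing $q$ for $p'$. We may suppose that
$\mcR$ is finite. By Fatou's lemma, we may also replace $f$ and $w$ by their
restrictions to a bounded set on which $|f|$ and $w$ are bounded above and away
from $0$. We normalize so that $\int|f|^qw^{2-q}=\norm{fw^{-\alpha}}_q^q=1$.

Bisecting the sides of $R=c+\prod_i[0,\ell_i]$ divides it into $2^d$ parts. By
reflection, it is enough to treat the parts $R'=c+\prod_i[0,\ell_i/2]$. Fix a
smooth function $\psi$, supported in $[1/4,3/2]$ and equal to $1$ on $[1/2,1]$.
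For a vector $k$ of positive integers, put $\sigma_i=2^{k_i}/\ell_i$, and let
$\Delta_{R,k}$ be the operator with multiplier
$\prod_i\psi(\sigma_i(\xi_i-c_i))$. This multiplier is supported in the interior
of $R$, and no point lies in more than $3^d$ of the supports. Hence
\begin{equation}\label{f: L2}
\sum_{R,k}\norm{\Delta_{R,k}F}_2^2\lesssim\norm F_2^2\qquad\forall F\in L^2 .
\end{equation}

The rectangles $\rho_k=c+\prod_i[1/(2\sigma_i),1/\sigma_i]$ tile $R'$, and
$S_{R'}f=\sum_kS_{\rho_k}\Delta_{R,k}f$. Up to translation and dilation of the
coordinates, they belong to the dyadic decomposition of $\R^d$. The weighted
Littlewood--Paley theorem of D.~Kurtz \cite[Theorem 1]{Ku} therefore gives
\[
\Bigl\Vert\Bigl(\sum_k|S_{\rho_k}g|^2\Bigr)^{1/2}\Bigr\Vert_{L^p(u)}
\lesssim\norm g_{L^p(u)} .
\]
(The case $d>1$ follows from the case $d=1$ by randomizing the signs in each
variable. The constant is controlled by $[u]$, and is locally bounded in $p$ by
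interpolation.) By duality,
\[
\int|S_{R'}f|^qu^{1-q}\lesssim
\int\Bigl(\sum_k|\Delta_{R,k}f|^2u^{-2/p}\Bigr)^{q/2}.
\]
The index dual to $q/2$ is $1/\alpha$. So it suffices to prove that
\begin{equation}\label{f: goal}
\sum_{R,k}\int|\Delta_{R,k}f|^2u^{-2/p}g_R\lesssim1
\quad\text{whenever $g_R\ge0$ and }\sum_R\int g_R^{1/\alpha}\le1 .
\end{equation}
We may restrict $k$ to $\{1,\dots,n\}^d$, and discard those $R$ for which
$g_R=0$.

We first smooth the weights. Put
\[
\langle x\rangle_\sigma=\prod_i(1+|x_i|/\sigma_i),\qquad
\omega_{\sigma,a}(x)=\frac{\langle x\rangle_\sigma^{-a}}{\sigma_1\cdots\sigma_d},
\qquad Q_\sigma(x)=x+\prod_i[0,\sigma_i),
\]
and, for $v\ge0$, let $v_\sigma=v*\omega_{\sigma,2}$. Then
\begin{equation}\label{f: smooth}
m_{Q_\sigma(x)}v\lesssim v_\sigma(x)\lesssim Mv(x),\qquad
v_\sigma(x)\le\langle x-y\rangle_\sigma^2\,v_\sigma(y).
\end{equation}
With $\sigma$ determined by $R$ and $k$ as above, define
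\[
W_{R,k}=(u_\sigma)^{-b}\bigl((g_R)_\sigma\bigr)^{1/\alpha}.
\]
If $|\Theta|\lesssim\omega_{\sigma,a}$ and $a\ge2$, then
$|\Theta*F|^2\lesssim\omega_{\sigma,a}*|F|^2$ by the Cauchy--Schwarz inequality.
Now $\Delta_{R,k}f$ is unchanged by convolution with a suitably dilated and
modulated copy of a fixed Schwartz function, so
$|\Delta_{R,k}f|^2\lesssim\omega_{\sigma,6}*|\Delta_{R,k}f|^2$. By
\eqref{f: smooth} and the $A_1$ condition,
$u(x)^{-2/p}\lesssim\langle x-y\rangle_\sigma^4\,u_\sigma(y)^{-2/p}$. Since
$b\alpha=2/p$, it follows that
\begin{equation}\label{f: replace}
\int|\Delta_{R,k}f|^2u^{-2/p}g_R\lesssim\int|\Delta_{R,k}f|^2W_{R,k}^\alpha .
\end{equation}

Next we claim that
\begin{equation}\label{f: Linfty}
\sum_{R,k}\int|\Delta_{R,k}F|^2W_{R,k}\lesssim1\qquad\text{whenever $|F|\le w$.}
\end{equation}
Fix $R$, and let $F^c(x)=e^{-2\pi ic\cdot x}F(x)$. The operator $H_\sigma$, given
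by $H_\sigma F(x)=\delta_{Q_\sigma(x)}F$, has multiplier
$\prod_i\kappa(\sigma_i\xi_i)$, where
$\kappa(\xi)=-(e^{\pi i\xi}-1)^2/(2\pi i\xi)$. As $\kappa$ does not vanish on the
support of $\psi$, we have $|\Delta_{R,k}F|=|\Theta*H_\sigma F^c|$, where
$\hat\Theta(\xi)=\prod_i(\psi/\kappa)(\sigma_i\xi_i)$. Thus
\[
|\Delta_{R,k}F|^2\lesssim\omega_{\sigma,a}*|H_\sigma F^c|^2,
\qquad a=2+2b+2/\alpha .
\]
By \eqref{f: smooth}, $W_{R,k}(x)\le\langle x-y\rangle_\sigma^{a-2}W_{R,k}(y)$,
so $\omega_{\sigma,a}*W_{R,k}\lesssim W_{R,k}$. Using \eqref{f: smooth} again,
we deduce that
\[
\int|\Delta_{R,k}F|^2W_{R,k}\lesssim\int|H_\sigma F^c|^2W_{R,k}
\lesssim\int\Xi(Q_\sigma(x))\wrt x,
\]
where $\Xi(Q)=|\delta_QF^c|^2(m_Qu)^{-b}\inf_Q(Mg_R)^{1/\alpha}$. Let
$\mcD_\tau$ be the grid with parameters $\ell_i$, $\tau_i$ and $n$ in the $i$th
variable. The sum over $k$ of the last integrals is the average of
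$\sum_{Q\in\mcD_\tau}|Q|\,\Xi(Q)$ over $\tau$ in $\prod_i[0,2^n/\ell_i)$. By
Lemma~\ref{l: Carleson} and the strong maximal theorem, this is
$\lesssim\int(Mg_R)^{1/\alpha}\lesssim\int g_R^{1/\alpha}$. Summing over $R$
proves \eqref{f: Linfty}.

It remains to interpolate. For complex $z$, let
\[
F_z=\frac f{|f|}\,w^{1-z}\bigl(|f|w^{-\alpha}\bigr)^{qz/2}
\]
where $f\ne0$, and let $F_z=0$ elsewhere. Then $|F_z|\le w$ if
$\operatorname{Re}z=0$, $\norm{F_z}_2=1$ if $\operatorname{Re}z=1$, and
$F_{1-\alpha}=f$. By \eqref{f: Linfty} and \eqref{f: L2}, the vector
$(W_{R,k}^{(1-z)/2}\Delta_{R,k}F_z)_{R,k}$ has norm $\lesssim1$ in $L^2(\ell^2)$
on both lines. Each $W_{R,k}$ is locally bounded above and away from $0$. So the
pairing of this vector with any bounded, compactly supported vector is entire
and bounded between the lines. The three lines theorem at $z=1-\alpha$ gives
\[
\sum_{R,k}\int|\Delta_{R,k}f|^2W_{R,k}^\alpha\lesssim1 .
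\]
With \eqref{f: replace}, this proves \eqref{f: goal}. Every constant used is
locally bounded in $p$, so Theorem~\ref{t: weight} is proved.

\subsection{The Lorentz space inequalities on the line}

When $d=1$, the function $(Mw)^{2-p}$ is in $A_1$, with a constant depending only
on $p$, provided that it is finite and not zero \cite{CR}. So
Theorem~\ref{t: weight} becomes
\begin{equation}\label{f: line weight}
\sum_{I\in\mcI}\int|S_If|^a(Mw)^{2-a}\le C_a\int|f|^aw^{2-a}
\qquad\forall a\in(2,\infty).
\end{equation}
We continue to write $q=p'$. We use H\"older's inequality in the form
\begin{equation}\label{f: Holder}
\norm{U^{1/q}V^\alpha}_{p,q}\lesssim\norm U_1^{1/q}\norm V_{1,\infty}^\alpha,
\end{equation}
which follows from $(U^{1/q}V^\alpha)^*(2y)\le U^*(y)^{1/q}V^*(y)^\alpha$. Taking
$a=q$ and $w=|f|^p$ in \eqref{f: line weight}, and $V=Mw$ in \eqref{f: Holder},
we already get $\norm{G_qf}_{p,q}\lesssim\norm f_p$.

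For the full result, the inclusions between Lorentz spaces reduce us to $s=q$
and the two cases $t=r<p$ and $t=p<r<q$. Let $E_j=\{2^j<|f|\le2^{j+1}\}$ and
$c_j=2^{jp}|E_j|$, so that $\sum_jc_j^{t/p}\lesssim\norm f_{p,t}^t$. By Fatou's
lemma, we may suppose that $\mcI$ is finite and that only finitely many $c_j$ are
nonzero. Put $\eta=(p-1)/2$, and define
\[
V_j=\sup_i2^{-\eta|i-j|}2^{ip}M\chi_{E_i},\qquad\tau_j=2^{-j(p-1)}V_j .
\]
Then $\tau_j\ge2^jM\chi_{E_j}$ and $0<\tau_{j+1}\le2^{-\eta}\tau_j$. Let
\[
X_j=(S_I(f\chi_{E_j}))_{I\in\mcI},\qquad
e_j=\norm{X_j}_{\ell^2}^2+\tau_j^{2-2q}\norm{X_j}_{\ell^{2q}}^{2q},\qquad
U_j=2^{j(p-2)}e_j .
\]
Plancherel's theorem and \eqref{f: line weight}, with $a=2q$ and
$w=\chi_{E_j}$, show that $\norm{U_j}_1\lesssim c_j$. Since
$(p-1)(q-2)=2-p$,
\[
Y_j:=(\tau_j^{q-2}e_j)^{1/q}=U_j^{1/q}V_j^\alpha .
\]

We claim that, pointwise,
\begin{equation}\label{f: pointwise}
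\Bigl\Vert\sum_jX_j\Bigr\Vert_{\ell^{q,r}}\lesssim\Bigl(\sum_jY_j^r\Bigr)^{1/r}.
\end{equation}
For $\lambda>0$, let $\kappa_j=\min\{\tau_j/\lambda,\lambda/\tau_j\}$, and let
$\epsilon=\min\{q-2,1\}/3$. The $\tau_j$ are lacunary, so
$\sum_j\kappa_j^\epsilon\le C$. If an entry of $\sum_jX_j$ exceeds $C\lambda$ in
modulus, then the same entry of some $X_j$ exceeds $\lambda\kappa_j^\epsilon$.
We count these entries of $X_j$ by Chebyshev's inequality, in $\ell^2$ if
$\tau_j\ge\lambda$ and in $\ell^{2q}$ otherwise. Their number is at most
$\lambda^{-q}Y_j^q\kappa_j^{q-2-2\epsilon}$ in the first case, and at most
$\lambda^{-q}Y_j^q\kappa_j^{q-2q\epsilon}$ in the second. Hence
\[
\lambda^q\,\#\Bigl\{I:\Bigl|\sum_jX_j(I)\Bigr|>C\lambda\Bigr\}
\le\sum_j\kappa_j^\epsilon Y_j^q .
\]
Raising this to the power $r/q<1$ and integrating against
$\wrt\lambda/\lambda$, we obtain \eqref{f: pointwise}.

Suppose that $t=r<p$. The weak type $(1,1)$ inequality for $M$ and
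\eqref{f: Holder} give $\norm{Y_j}_{p,q}^p\lesssim\sum_i2^{-\eta|i-j|}c_i$. The
space $L^{p/r,q/r}$ is normable, so
\[
\Bigl\Vert\Bigl(\sum_jY_j^r\Bigr)^{1/r}\Bigr\Vert_{p,q}^r
\lesssim\sum_j\norm{Y_j}_{p,q}^r\lesssim\sum_ic_i^{r/p}\lesssim\norm f_{p,r}^r .
\]

Suppose instead that $t=p<r<q$, and define $\rho$ in $(1,\infty)$ by
$1/r=1/q+\alpha/\rho$. Then $(\sum_jY_j^r)^{1/r}\le U^{1/q}V^\alpha$, where
$U=\sum_jU_j$ and
\[
V=\Bigl(\sum_jV_j^\rho\Bigr)^{1/\rho}
\lesssim\Bigl(\sum_i\bigl(M(2^{ip}\chi_{E_i})\bigr)^\rho\Bigr)^{1/\rho}.
\]
The operator $M$ maps $L^1(\ell^\rho)$ into $L^{1,\infty}(\ell^\rho)$ \cite{FS},
and the $E_i$ are disjoint. So both $\norm U_1$ and $\norm V_{1,\infty}$ are
$\lesssim\norm f_p^p$, and \eqref{f: Holder} applies. In both cases
\eqref{f: Lorentz} follows from \eqref{f: pointwise}, and
Theorem~\ref{t: line} is proved.

\subsection{The upper bounds for rectangles}

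We recall that the norm of $M$ on $L^a(\R^d)$ is $\lesssim(a')^d$, by iteration
of the one-dimensional bound, and that (see, e.g., \cite{CF})
\begin{equation}\label{f: JMZ}
|\{Mw>\lambda\}|\lesssim\int\frac w\lambda\log^{d-1}\Bigl(e+\frac w\lambda\Bigr).
\end{equation}

When $d\ge2$, small powers of $Mw$ need not be in $A_1$, so we enlarge them by
the iteration algorithm of Rubio de Francia \cite{RdF2}. Suppose that
$p'\le q\le2p'$, and let $\theta=(2-q')^{1/2}$, which stays in a compact subset
of $(0,1)$. Let $B$ be the norm of $M$ on $L^{1/\theta}$. The sublinear operator
$T=\sum_{n\ge0}(2B)^{-n}M^n$ has norm at most $2$ on $L^{1/\theta}$ and on
$L^\infty$. Given a nonzero $w\ge0$, put
\[
v=(Mw)^{2-q'},\qquad u=Tv,\qquad V=u^{1/(2-q')}.
\]
Then $v\le u$ and $Mu\le2Bu$. Further,
$u\le T(v\chi_{\{v>\mu/4\}})+\mu/2$ for all $\mu>0$, so by Chebyshev's inequality
there is a positive constant $c$ such that
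\begin{equation}\label{f: distribution}
|\{V>\lambda\}|\lesssim\lambda^{-\theta}\int_{\{Mw>c\lambda\}}(Mw)^\theta
\qquad\forall\lambda>0 .
\end{equation}
The right side is finite for the functions $w$ used below, so $u\in A_1$. By
Theorem~\ref{t: weight}, with $q'$ in place of $p$,
\begin{equation}\label{f: V}
\int(G_qf)^qV^{2-q}\lesssim\int|f|^qw^{2-q},
\end{equation}
uniformly in $q$.

To prove (a), suppose that $p'<q\le2p'$; larger $q$ are then covered by
monotonicity. Put $\epsilon=1/p'-1/q$ and $\zeta=1-2/q=\alpha+2\epsilon$, and
define $a$ by $1/p=1/q+\zeta/a$. Then $a'=\zeta/\epsilon$ and $1<a<2$. Take $f$
with $\norm f_p=1$, and let $w=|f|^{p/a}$. Then $\norm w_a=1$ and
$|f|^qw^{2-q}=|f|^p$. Integrating \eqref{f: distribution} against
$\lambda^{a-1}\wrt\lambda$ gives
$\norm V_a\lesssim\norm{Mw}_a\lesssim\epsilon^{-d}$. By H\"older's inequality and
\eqref{f: V},
\[
\norm{G_qf}_p\le\norm{V^{-\zeta}G_qf}_q\norm V_a^\zeta
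\lesssim\epsilon^{-d(\alpha+2\epsilon)}\lesssim\epsilon^{-d\alpha}.
\]

For (b), choose $q$ so that $\epsilon=\min\{1/(2p'),1/\log N\}$. Then
$G_{p'}f\le N^\epsilon G_qf\le eG_qf$, and (a) applies.

For (c), let $q=p'$ and
\[
w=|f|^p\log^{-(d-1)(p-1)}(e+|f|).
\]
Then $|f|^qw^{2-q}=\Phi(|f|)$ and $w\log^{d-1}(e+w)\lesssim\Phi(|f|)$. By
\eqref{f: JMZ}, $|\{Mw>\lambda\}|\lesssim|E|/\lambda$ when $\lambda\ge1$. By
\eqref{f: distribution}, the same bound holds for $V$ when $\lambda\ge1/c$, and
it is trivial for $\chi_EV$ when $\lambda<1/c$. Thus
$\norm{\chi_EV}_{1,\infty}\lesssim|E|$. The function $U=(G_qf)^qV^{2-q}$ has
integral $\lesssim|E|$, by \eqref{f: V}, so \eqref{f: Holder} gives
\[
\norm{\chi_EG_qf}_{p,q}\lesssim|E|^{1/q+\alpha}=|E|^{1/p}.
\]
In particular, if $\lambda_0$ is a large enough constant and $f\ne0$, then
$\{G_qf>\lambda_0\}$ contains no set of measure $\int\Phi(|f|)$. Applying this to
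$\lambda_0f/\lambda$ gives the second assertion of (c), and completes the proof
of Theorem~\ref{t: rect}.

\end{document}
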